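\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Three elements in a circuit]{The three-elements problem for representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set in a matroid is coupled if no circuit contains three of its elements. Seymour characterized the coupled triples of binary matroids in 1986. This paper characterizes them for matroids representable over an arbitrary field. An independent set of at least three elements in a vertically $4$-connected representable matroid is coupled if and only if the matroid can be built from a frame matroid, having that set among its joints, by attaching dyadic matroids across nine-point Dowling planes and deleting elements. We also extend a recent theorem of Geelen, Gerards, and Whittle to non-representable matroids: every vertically $5$-connected matroid with four independent coupled elements is a frame matroid.
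\end{abstract}

\maketitle

\section{Introduction}

Undefined notation and terms are as in Oxley \cite{oxl}. Following Geelen, Gerards, and Whittle \cite{ggw}, we call a set $X$ in a matroid $M$ {\it coupled} if every circuit contains at most two elements of $X$; equivalently, no $U_{2,3}$-minor of $M$ has its ground set inside $X$. A matroid is {\it framed} by a basis $V$ if each element is spanned by at most two members of $V$. These members are the {\it joints}, and they form a coupled set.

The {\it three-elements problem} asks when a triple is coupled. Chakravarti and Robertson \cite{cr} solved it for cographic matroids. Seymour \cite{sey86} proved that a coupled triple in an internally $4$-connected binary matroid is a triad, or else the matroid is graphic and the triple consists of edges at one vertex. The non-binary problem is \cite[Problem 15.9.7]{oxl}, and Gershkoff and Oxley \cite{go} draw attention to it at the end of their study of $N$-connectivity. Recently, Geelen, Gerards, and Whittle \cite{ggw} showed that a representable matroid with at least four independent coupled elements is a frame matroid with patches, each attached to at most three joints. A patch is itself an instance of the three-elements problem, and they raise the question of a complete structural characterization of coupled triples in represented matroids. Our main result identifies the patches as dyadic matroids.

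Let $Q_3$ be the rank-$3$ ternary Dowling geometry. Over every field of characteristic other than two, it is represented by three independent vectors $x_1,x_2,x_3$, its joints, together with the six vectors $x_i\pm x_j$ with $i<j$. Let $M_0$ be framed by a set $V$ containing $X$, and let $P_1,\dots,P_k$ be $Q_3$-restrictions of $M_0$ whose joints are in $V$, where $k\ge 0$. For each $i$, take a dyadic matroid $G_i$ that has $P_i$ as a flat, and let $M_i$ be the generalized parallel connection of $G_i$ and $M_{i-1}$ across $P_i$. As we note in Section~\ref{prelim}, this is always defined. A restriction of $M_k$ that uses $X$ is a {\it dyadic patchwork on $X$}.

\begin{theorem}\label{main}
Let $M$ be a vertically $4$-connected matroid that is representable over some field, and let $X$ be an independent set with $|X|\ge 3$. Then $X$ is coupled if and only if $M$ is a dyadic patchwork on $X$.
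\end{theorem}

For represented matroids, separations of lower order can be removed without changing whether a set is coupled \cite{ggw}. In the internally $4$-connected setting in which the problem was posed, the answer is as follows.

\begin{corollary}\label{i4c}
Let $T$ be a triple in an internally $4$-connected representable matroid $M$ with at least four elements. No circuit contains $T$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $M$ is binary and $T$ is a triad; or
\item $M$ can be obtained from a dyadic patchwork on $T$ by a sequence of $\Delta$-$Y$ exchanges on triangles that avoid $T$.
\end{enumerate}
\end{corollary}

With one more degree of connectivity, the two ingredients no longer mix.

\begin{corollary}\label{v5c}
Let $T$ be an independent triple in a vertically $5$-connected representable matroid $M$. Form $M'$ by deleting the elements outside $T$ that are spanned by two members of $T$. No circuit contains $T$ if and only if either $M$ is a restriction of a matroid framed by a superset of $T$, or $M'$ is a restriction of a dyadic matroid that has a $Q_3$-restriction with joints $T$.
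\end{corollary}

Much of our argument makes no use of a representation, and it also yields the next theorem. For representable matroids, this is \cite[Theorem 1.1]{ggw}.

\begin{theorem}\label{four}
Let $X$ be an independent set with $|X|\ge 4$ in a vertically $5$-connected matroid $M$. Then $X$ is coupled if and only if $M$ is a restriction of a matroid framed by a superset of $X$.
\end{theorem}

Section~\ref{prelim} collects the tools we need. Section~\ref{seeds} studies two small rooted minors, which we call seeds, and Section~\ref{regions} shows that each seed gives rise to a separation of low order. In Section~\ref{joints}, we show that a coupled set can be enlarged when there is no seed, and we deduce Theorem~\ref{four}. Theorem~\ref{main} and its corollaries are proved in Section~\ref{represented}. Section~\ref{examples} gives examples of patches and records what is left open.

\section{Preliminaries}\label{prelim}

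A matroid is {\it vertically $k$-connected} if, whenever $\lambda(Z)\le k-2$, either $Z$ or its complement is spanning. We write $\sqcap(A,B)=r(A)+r(B)-r(A\cup B)$. The {\it nullity} of $Z$ is $|Z|-r(Z)$. We use Tutte's Linking Theorem in the following form \cite[Section 8.5]{oxl}: if $A$ and $B$ are disjoint, then some set $I$ avoiding $A\cup B$ is independent in both $M/A$ and $M/B$ and has $\sqcap_{M/I}(A,B)=\kappa_M(A,B)$.

Let $X$ be independent in $M$, and let $N=M/X$. For each circuit $C$ of $N$, there is a unique subset $\sigma(C)$ of $X$, the {\it support} of $C$, such that $C\cup\sigma(C)$ is a circuit of $M$. We abbreviate $\sigma(\{a,b\})$ to $\sigma(ab)$. If $I$ is independent in $N$ and $C-I$ is a circuit of $N/I$, then its support in $M/I$ is $\sigma(C)$. For $Z\subseteq E(N)$, the union of the supports of the circuits in $Z$ consists of the members of $X$ that are not coloops of $M|(Z\cup X)$. So it equals the union of the supports of the fundamental circuits with respect to any basis of $N|Z$.

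If three distinct circuits lie in a set of nullity two, then no element is in exactly one of them. For circuits of $N$, it follows that no member of $X$ is in exactly one of their supports. We refer to both facts as the {\it theta rule}. It applies, in particular, to the fundamental circuits $C(e,B)$, $C(t,B)$, and $C(e,(B-s)\cup t)$ when $s\in C(e,B)\cap C(t,B)$. The {\it fundamental graph} for $B$ joins each $e\notin B$ to the members of $C(e,B)-e$. Its components are those of the matroid.

\begin{lemma}\label{support}
The set $X$ is coupled if and only if every support has at most two elements. In that case, if $D$ is a circuit of $M$ with $|D\cap X|=2$ and $e\in D-X$, then $D-X$ contains a circuit $C$ of $N$ with $e\in C$ and $|\sigma(C)|=2$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume it holds. Let $D$ be a circuit of $M$ with $|D\cap X|=k\ge 2$, and take $e\in D-X$. As $D-X$ is a union of circuits of $N$, it has a basis $B$ in $N$ avoiding $e$. Let $m=|D-X-B|$. Consider the $k$ singletons in $D\cap X$ and the supports of the $m$ fundamental circuits. Their union $X'$ spans the circuit $D-B$ of $M/B$. Since a circuit has no coloops, each member of $X'$ is in at least two of these $k+m$ sets. Thus $2(k+m-1)\le 2|X'|\le k+2m$. Hence $k=2$ and all $m$ supports have size two.
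\end{proof}

A coupled set stays coupled in minors, and when loops or parallel copies of its members are added to it. It is independent up to loops and parallel pairs. By Lemma~\ref{support}, it also stays coupled when the matroid is extended by an element spanned by two of its members.

The next two lemmas are versions of standard arguments on ears and on uncrossing separations.

\begin{lemma}\label{ear}
Let $K$ and $P$ be disjoint sets in a matroid $L$ with $(L/K)|P$ connected. Let $C$ be a circuit of $(L/K)|P$ with $\sqcap(C,K)<\sqcap(P,K)$. Then there is a set $\Lambda$ with $C\subseteq\Lambda\subseteq P$ such that $(L/K)|\Lambda$ is connected of nullity two and $\sqcap(\Lambda,K)>\sqcap(C,K)$.
\end{lemma}

\begin{proof}
Take $e\in C$. For each basis $B$ of $(L/K)|P$ containing $C-e$, we have $\sqcap(B\cup e,K)=\sqcap(C,K)$, so $P\not\subseteq\cl_L(B\cup e)$. Choose $B$ and a path $e,b_1,e_1,\dots,b_k,e_k$ in its fundamental graph with $e_k\notin\cl_L(B\cup e)$ and $k$ minimum. Suppose $k>1$. Then $b_2\notin C$, and replacing $b_2$ by $e_1$ in $B$ does not change $\cl_L(B\cup e)$. By the theta rule, $e,b_1,e_2,\dots,e_k$ is a path for the new basis; a contradiction. So $k=1$, and we take $\Lambda=C\cup C(e_1,B)$.
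\end{proof}

\begin{lemma}\label{nested}
Let $A$, $B$, and $J$ be disjoint sets in $M$ with $J\ne\emptyset$ and $\kappa_M(A,B)=k$. For each $g\in J$, let $M_g$ be one of $M\ba g$ and $M/g$, and suppose $\kappa_{M_g}(A,B)<k$. Then $\lambda_{M_g}(Z)<k$ for some $g\in J$ and some $Z$ that contains $A$ and avoids $B\cup J$.
\end{lemma}

\begin{proof}
Choose $g\in J$ and $Z$ with $A\subseteq Z\subseteq E(M_g)-B$ and $\lambda_{M_g}(Z)<k$ so that $|Z|$ is minimum. Then $\lambda_M(Z)=k$. Suppose $h\in Z\cap J$, and let $Z_h$ be a corresponding set for $h$. By duality, assume $M_h=M/h$. Then $\lambda(Z_h)=\lambda(Z_h\cup h)=k$, and $h$ is a non-loop in the closure of $E(M)-(Z_h\cup h)$. Put $Z'=Z\cap Z_h$. By submodularity, $\lambda(Z')=\lambda(Z'\cup h)=k$. Hence $h\in\cl(Z')$ and $\lambda_{M/h}(Z')<k$, contrary to the choice of $Z$.
\end{proof}

\begin{lemma}\label{joint}
Let $a$ and $b$ be elements outside a set $Y$ with $\kappa_M(\{a,b\},Y)=2$. If $Y\cup a$ and $Y\cup b$ are coupled, then so is $Y\cup\{a,b\}$.
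\end{lemma}

\begin{proof}
Take a minor-minimal counterexample and a circuit $C$ containing $a$, $b$, and a member of $Y$. Let $I$ be given by the Linking Theorem. In $M/I$, the set $\{a,b\}$ is independent and spanned by $Y$, so $a$ and $b$ are parallel to members $y$ and $z$ of $Y$. The set $I\cup\{y,z\}$ is independent. The fundamental circuits $C_a$ and $C_b$ of $a$ and $b$ with respect to it are disjoint, since otherwise the theta rule gives a circuit containing $\{a,y,z\}$.

Let $J=E(M)-(Y\cup\{a,b\})$. If $J=\emptyset$, then $a$ is parallel to $y$ in $M$, and the result is clear. Otherwise, for $g\in J$, let $M_g$ be $M/g$ if $g\in C$, and $M\ba g$ if not. By minimality and Lemma~\ref{nested}, $\lambda_{M_g}(\{a,b\})\le 1$ for some $g$. As $\{a,b\}$ is properly contained in the circuit $C-g$ of $M_g$, it is a series pair of $M_g$. It is not a series pair of $M$, so $M_g=M\ba g$. But $C_a$ or $C_b$ avoids $g$, contradicting orthogonality.
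\end{proof}

A matroid is dyadic if and only if it is representable over both $GF(3)$ and $GF(5)$ \cite{whi}. A simple rank-$3$ dyadic matroid has at most nine elements \cite{kung}. A flat $P$ of a matroid $G$ is modular exactly when, for each independent set $B$ of $G/P$, every element of $\cl_{G/B}(P)-P$ is a loop or is parallel to a member of $P$ in $G/B$ (see \cite{ggw}). Hence a $Q_3$-flat of a dyadic matroid is modular, and generalized parallel connections across it exist \cite{bry}. We shall also need the following theorem of Geelen and Kapadia \cite[Theorem 1.2]{gk}.

\begin{theorem}\label{modular}
Let $P$ be a modular flat of rank at least three in a vertically $4$-connected matroid $G$. Every representation of $G|P$ over a finite field extends to a representation of $G$ over that field.
\end{theorem}

\section{Seeds}\label{seeds}

In this section and the next, $X$ is an independent coupled set in a matroid $M$, and $N=M/X$. Let $I$ be independent in $N$, let $S$ be a spanning set of $N/I$, and let $T=\{x_1,x_2,x_3\}$ be a triple in $X$. Supports are taken in $M/I$.

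A {\it tripod} consists of parallel elements $q_1,q_2,q_3$ of $N/I$ with $\sigma(q_iq_j)=\{x_i,x_j\}$ for all distinct $i$ and $j$. We call $x_i$ the {\it foot} of $q_i$. The pair $(S,I)$ is a {\it tetrad} if $S$ consists of four parallel elements $q_1,\dots,q_4$ of $N/I$ with $\sigma(q_iq_4)=T-x_i$ for $i\le 3$. By the theta rule, every three members of $S$ then form a tripod.

The pair $(S,I)$ is a {\it prism} if $(N/I)|S$ is obtained from a triangle $\{p_1,p_2,p_3\}$ with empty support by adding, for each $i$, an element $p_i'$ parallel to $p_i$ with $\sigma(p_ip_i')=T-x_i$. Write $d_i=\{p_i,p_i'\}$. We name the eight triangles by words in $\{0,1\}^3$, where a $1$ in place $i$ stands for $p_i'$. By the theta rule, a word whose $i$th letter differs from the other two has support $T-x_i$, and $111$ has empty support. Thus we are free to permute the indices, and to interchange all primed and unprimed elements.

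A {\it seed} is a tetrad or, if $M$ has no tetrad, a prism.

\begin{lemma}\label{tripod}
Suppose $N/I$ has rank one, has a tripod $q_1,q_2,q_3$, and has another non-loop $e$. Let $\sigma_i=\sigma(eq_i)$. Either $\sigma_i=T-x_i$ for all $i$, or there is a subset $\rho$ of $X$ with $|\rho|\le 1$ such that $\rho\sd\{x_i\}\subseteq\sigma_i\subseteq\rho\cup x_i$ for all $i$. In the second case, each non-empty $\sigma_i$ contains $x_i$.
\end{lemma}

\begin{proof}
The theta rule gives $\sigma_i\sd\sigma_j\subseteq\{x_i,x_j\}\subseteq\sigma_i\cup\sigma_j$. So the stated inclusions hold for $\rho=\bigcup_i(\sigma_i-x_i)$. If $|\rho|\ge2$, then $|\sigma_i|\le 2$ forces $x_i\in\rho$ for all $i$, and the first case occurs.
\end{proof}

\begin{lemma}\label{extension}
If $(S,I)$ is a seed, then every non-loop $e$ of $N/I$ outside $S$ is parallel in $M/I$ to a member of $S$.
\end{lemma}

\begin{proof}
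We seek a $2$-circuit $\{e,s\}$ of $N/I$ with empty support. For a tetrad, apply Lemma~\ref{tripod} and put $\sigma_4=\sigma(eq_4)$. Then
$\sigma_i\sd(T-x_i)\subseteq\sigma_4\subseteq\sigma_i\cup(T-x_i)$ for $i\le 3$.
In the first case of the lemma, $\sigma_4=\emptyset$. In the second, $\rho$ meets $T$, as otherwise $T\subseteq\sigma_4$. Say $\rho=\{x_1\}$. Taking $i=2$ gives $\sigma_4=\{x_2,x_3\}$, and then taking $i=1$ gives $\sigma_1=\emptyset$.

Now let $(S,I)$ be a prism, so the first case of Lemma~\ref{tripod} never occurs. In $M/(I\cup p_3)$, the elements $p_1$ and $p_2$ are parallel, and $p_1,p_1',p_2'$ is a tripod with feet $x_3,x_2,x_1$, respectively.

Suppose $e$ is parallel in $N/I$ to a member of $S$, say $p_1$, and that $\sigma(ep_1)$ and $\sigma(ep_1')$ are non-empty. Contracting $p_3$ shows that $x_3\in\sigma(ep_1)$ and $x_2\in\sigma(ep_1')$. Contracting $p_3'$ instead shows that $x_2\in\sigma(ep_1)$ and $x_3\in\sigma(ep_1')$. Then $\rho\supseteq\{x_2,x_3\}$ for the first contraction; a contradiction.

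Finally, suppose $e$ is parallel in $N/I$ to no member of $S$. For $i\in\{1,2\}$, by contracting each of $p_i$ and $p_3$ in turn, we see that $\sigma(ep_ip_3)$ is $\emptyset$ or $\{x_i,x_3\}$. These two supports are equal, so both are empty. Hence $\rho=\{x_3\}$ when $p_3$ is contracted, and $\sigma(ep_1'p_3)=\{x_2,x_3\}$. The symmetry that interchanges $p_3$ and $p_1'$ gives $\sigma(ep_1'p_3)=\{x_2,x_1\}$; a contradiction.
\end{proof}

An element $f$ of $I$ is {\it special} if $(S,I)$ is a prism and, in $N/(I-f)$, all three pairs $d_i$ are circuits but none of the eight triangles is.

\begin{lemma}\label{coextension}
Let $(S,I)$ be a seed and let $f\in I$. Either $f$ is special or, in $M|(S\cup I\cup X)$, it is a coloop or is in series with a member of $S\cup T$. If $f$ is special, then every other element of $\cl_N(I)-\cl_N(I-f)$ is parallel to $f$ in $M/(I-f)$.
\end{lemma}

\begin{proof}
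Let $M'=(M/(I-f))|(S\cup X\cup f)$ and $N'=M'/X$. Cocircuits of these matroids are cocircuits of $M|(S\cup I\cup X)$. Let $\mathcal B$ be the set of circuits of $N'/f$ that are circuits of $N'$. This set determines $N'$.

Consider three circuits $C_1,C_2,C_3$ of $N'/f$ in a set of nullity two. It is not the case that exactly two are in $\mathcal B$. If their supports are the three pairs in $T$, then at least one is in $\mathcal B$. Otherwise, eliminating $f$ from $C_1\cup f$ and $C_2\cup f$ gives a circuit of $N'$ whose support contains every $\sigma(C_i)\sd\sigma(C_j)$, and so contains $T$. For $x\in T$, let $\mathcal B_x$ be the set of circuits of $N'/f$ whose supports avoid $x$.

For a tetrad, it follows that $\mathcal B$ consists of the pairs lying within the classes of a partition of $S$ into at most two classes. Thus $f$ is a coloop, or $f$ is in series with a member of $S$, or $\mathcal B=\mathcal B_x$ for some $x$.

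For a prism, apply the observations above to $d_i$ and two words differing only in place $i$. Their supports are the three pairs in $T$ unless one of the words is constant. Up to symmetry, there are four cases.
\begin{enumerate}[label=(\alph*)]
\item All $d_i$ are in $\mathcal B$. Then all or none of the triangles are, so $f$ is a coloop or is special.
\item Only $d_1$ and $d_2$ are in $\mathcal B$. Then the triangles in $\mathcal B$ are those with a given third letter, so $f$ is in series with $p_3$ or $p_3'$.
\item Only $d_1$ is in $\mathcal B$. Then the triangles in $\mathcal B$ are those whose last two letters agree, so $\mathcal B=\mathcal B_{x_1}$, or they are those whose last two letters differ, so $100\notin\mathcal B$.
\item No $d_i$ is in $\mathcal B$. Then some non-constant word, say $100$, is not in $\mathcal B$.
\end{enumerate}
If none of $d_2$, $d_3$, and $100$ is in $\mathcal B$, then $(\{p_1',p_2',p_3',f\},(I-f)\cup\{p_2,p_3\})$ is a tetrad, which is excluded.

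So suppose $\mathcal B=\mathcal B_x$, and work in the dual of $M'$, where $S$ is spanning. For each $C\in\mathcal B$, the set $S-C$ spans a hyperplane containing $f$ and $x$. It follows that $\{f,x\}$ lies on two lines whose union has rank three. For a tetrad, these are spanned by the two classes. For a prism with $x=x_1$, they are spanned by $\{p_2',p_3'\}$ and $\{p_2,p_3\}$, as we see by intersecting the hyperplanes for $000$ and $100$, and those for $111$ and $011$. Neither $f$ nor $x$ is a coloop of $M'$, so they are in series.

Finally, let $f$ be special and let $e$ be parallel to $f$ in $N/(I-f)$. After $(I-f)\cup\{p_2,p_3'\}$ is contracted, $f,p_1,p_1'$ is a tripod in which $f$ has foot $x_1$. So if $\sigma(ef)$ is non-empty, then it contains $x_1$ and, by symmetry, all of $T$. Hence it is empty.
\end{proof}

\section{Regions}\label{regions}

There are three {\it moves} that can be made from a seed $(S,I)$.
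\begin{enumerate}[label=(M\arabic*)]
\item Replace a member of $S$ by an element parallel to it in $M/I$.
\item Interchange $s\in S$ and $f\in I$ when they are in series in $M|(S\cup I\cup X)$.
\item Replace a special element $f$ of $I$ by an element parallel to it in $M/(I-f)$.
\end{enumerate}
Each produces a seed and, up to relabeling one member of $S$, leaves $(M/I)|(S\cup X)$ unchanged. The new element in (M3) is again special. The {\it region} of $(S,I)$ is the set of elements that, for some seed $(S',I')$ reachable by zero or more moves, are in $S'$ or are special. The next lemma is in the spirit of Seymour's method of induced separations \cite{sey80}.

\begin{lemma}\label{region}
Let $W$ be the region of a seed $(S,I)$. Let $I_0=I-W$ and $M_W=M|(W\cup I_0\cup X)$. Then
\begin{enumerate}[label=(\roman*)]
\item $I_0$ spans $E(N)-W$ in $N$, so $W\not\subseteq\cl_M(E(M)-W)$;
\item in $M_W$, each member of $X-T$ is a coloop, and each member of $I_0$ is a coloop or is in series with a member of $T$; and
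\item $\lambda_M(W)\le 3$, with $\lambda_M(W)\le 2$ if $T$ is a triad of $(M/I)|(S\cup X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Moves involve only members of $W$, so $I'-W=I_0$ for every reachable seed $(S',I')$. Take $e\in E(N)-(W\cup I_0)$. By Lemma~\ref{extension}, $I'\cup e$ contains a circuit $C$ of $N$. By Lemma~\ref{coextension}, $C$ contains no special element. Thus (M1) and (M3) do not change $C$. Nor does (M2), because $I'\cup s$ is independent in $N$ and so $\cl_N(I')\cap\cl_N((I'-f)\cup s)=\cl_N(I'-f)$. Hence $C$ avoids $W$, and (i) holds.

Now consider the restrictions $M|(S'\cup I'\cup X)$ for reachable seeds. These are spanning restrictions of $M_W$, and (M2) does not change them. Suppose (M1) or (M3) changes $M_1$ into $M_2$, and let $M_{12}$ be the restriction to their common elements. The element removed is not a coloop, so $M_{12}$ is spanning. Moreover, each pair in $T$ is still the support of a circuit of $M_{12}/X$. Thus no proper subset of $T$ contains a cocircuit of $M_{12}$.

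Let $f\in I_0$. By Lemma~\ref{coextension}, each of $M_1$ and $M_2$ has a cocircuit of the form $\{f\}$ or $\{f,x\}$ with $x\in T$. Both are unions of cocircuits of $M_{12}$, so they are equal. Let $F$ be this cocircuit, or a singleton in $X-T$, or, if it is a triad of $(M/I)|(S\cup X)$, the set $T$. In each case, $F$ is a cocircuit of all the restrictions, and it has an element $g$ such that $F-g$ is a proper subset of $T$.

Let $D_i$ be the cocircuit of $M_W$ that meets $E(M_i)$ in $F$. If $D_1\ne D_2$, then $(D_1\cup D_2)-g$ contains a cocircuit. This meets the spanning set $E(M_{12})$ in a non-empty subset of $F-g$; a contradiction. So one cocircuit of $M_W$ serves for all reachable seeds. It avoids $W$ and hence equals $F$. This proves (ii). It also proves (iii), since
\[
\lambda_M(W)=\lambda_{M_W}(I_0\cup X)=r^*_{M_W}(I_0\cup X)=r^*_{M_W}(T).\qedhere
\]
\end{proof}

\section{Adding a joint}\label{joints}

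Call $(M,X)$ {\it solid} if every set $Z$ that avoids $X$ and has $\lambda(Z)\le 2$ is contained in $\cl(E(M)-Z)$. The choice of $K$ in the next proof is modeled on Tutte's construction of non-separating cycles \cite{tut}.

\begin{proposition}\label{grow}
Let $X$ be a non-spanning independent coupled set in $M$. Suppose $(M,X)$ is solid and there is no seed. Then $M$ has an extension of the same rank by an element $v$ such that $X\cup v$ is independent and coupled. If $M$ is represented over a field, then the extension can be obtained by adding a vector.
\end{proposition}

\begin{proof}
Let $N=M/X$. A component of $N$ of positive rank has $\lambda_M\ge 3$, so it contains a circuit $C_0$ with non-empty support. Take $x\in\sigma(C_0)$, and put $Y=X-x$ and $L=M/x$. A {\it $Y$-circuit} is a circuit of $L$ containing two members of $Y$. Since $X$ is coupled, every $Y$-circuit is a circuit of $M$.

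Let $K$ be a maximal set such that $Y\subseteq K$, that $x\notin\cl_M(K)$, and that each member of $K-Y$ is in a $Y$-circuit contained in $K$. Let $U=E(L)-K$.

\begin{sublemma}\label{g1}
If $C$ is a circuit of $L/K$, then no $Y$-circuit in $K\cup C$ meets $C$.
\end{sublemma}

Such a $Y$-circuit would contain $C$. As it is a circuit of $M$, the set $K\cup(C-g)$ would span $K\cup C$ in $M$ for $g\in C$. But this set does not span $x$, so the maximality of $K$ is contradicted.

\begin{sublemma}\label{g2}
If $P\subseteq U$ and $\sqcap_L(P,K)\ge2$, then $\kappa_{L|(K\cup P)}(P,Y)\ge 2$.
\end{sublemma}

Otherwise some set $Z$ containing $P$ and avoiding $Y$ has $\lambda_{L|(K\cup P)}(Z)\le1$. Then $Z$ meets $K$, so it meets a $Y$-circuit $D_1\subseteq K$. Choose a circuit $C\subseteq P$ of $L/K$ that is independent in $L$. Every component of $L|K$ meets $Y$, so some circuit $D_2$ of $L|(K\cup C)$ meets both $C$ and $Y$. By the description of the circuits of a $2$-sum, $(D_2\cap Z)\cup(D_1-Z)$ is a circuit. This contradicts \ref{g1}.

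\begin{sublemma}\label{g3}
$K$ spans $L$.
\end{sublemma}

Let $P$ be a component of $L/K$, and suppose $\sqcap_L(P,K)\ge2$. Apply Lemma~\ref{ear} to a circuit of $(L/K)|P$ that is independent in $L$. We obtain a set $\Lambda$ with $\sqcap_L(\Lambda,K)=2$ such that $(L/K)|\Lambda$ is connected of nullity two. By \ref{g2} and the Linking Theorem, some $I\subseteq K-Y$ is independent in $N$ and has $\sqcap_{L/I}(\Lambda,Y)=2$. Then $\Lambda$ has nullity two in $N/I$, so $(N/I)|\Lambda=(L/K)|\Lambda$. Take three circuits of this matroid. Their supports in $L/I$ cover at least two members of $Y$, each at least twice. So one support has two elements, contradicting \ref{g1}. Hence $\lambda_M(P)\le \sqcap_L(P,K)+1\le2$. As $(M,X)$ is solid, $P$ has rank zero in $L/K$. Thus \ref{g3} holds.

\begin{sublemma}\label{g4}
No $Y$-circuit meets $U$ in exactly one or exactly two elements.
\end{sublemma}

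The first case is excluded by \ref{g1} and \ref{g3}. Suppose a $Y$-circuit meets $U$ in $\{a,b\}$. If $\cl_M(K)$ contains one of $a$ and $b$, then it contains both, contradicting the maximality of $K$. So it contains neither. By Lemma~\ref{support} and the first case, $N$ has a circuit $C$ with $C\cap U=\{a,b\}$ and $\sigma(C)=\{y,z\}\subseteq Y$. Extend $C-\{a,b\}$ to a basis $B\subseteq K-Y$ of $N$. Then $C(a,B)$ and $C(b,B)$ have a common element $s_0$, and both of their supports contain $x$. By the theta rule, we may assume these supports are $\{x,y\}$ and $\{x,z\}$.

By Lemma~\ref{support}, $s_0$ is in a circuit of $N|(K-Y)$ with non-empty support. So the fundamental graph of $N|(K-Y)$ has a path $s_0,t_0,\dots,s_k,t_k$ such that $\tau=\sigma(C(t_k,B))$ is non-empty. Note that $x\notin\tau$. Choose $B\subseteq K-Y$ and this path to minimize $k$, subject to $C(a,B)$ and $C(b,B)$ having the stated supports and containing $s_0$. The path is then induced, and $C(t_i,B)$ has empty support for $i<k$.

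Suppose $k=0$. The theta rule gives supports containing $\{x,y\}\sd\tau$ and $\{x,z\}\sd\tau$, so $\tau=\{y,z\}$. Then $(\{a,b,t_0,s_0\},B-s_0)$ is a tetrad; a contradiction.

Thus $k\ge 1$. Let $B'=(B-s_0)\cup t_0$. Passing to $B'$ preserves the supports for $a$ and $b$, and the path $s_1,t_1,\dots,t_k$. So, for each of $B$ and $B'$, the element $s_1$ is in at most one of the fundamental circuits of $a$ and $b$. By the theta rule, $s_1\in C(c,B)\cup C(c,B')$ for each $c\in\{a,b\}$. By symmetry, we may therefore assume that $s_1$ is in $C(a,B)$ and $C(b,B')$, but not in $C(b,B)$ or $C(a,B')$.

If $k\ge2$, then $(B-s_1)\cup t_1$ and the path $s_0,t_0,s_2,t_2,\dots,t_k$ contradict our choice. So $k=1$. In $N/(B-\{s_0,s_1\})$, the triangle $\{t_0,s_0,s_1\}$ has empty support, while $\{a,t_0\}$, $\{b,s_0\}$, and $\{t_1,s_1\}$ are circuits with supports $\{x,y\}$, $\{x,z\}$, and $\tau$. The supports of $\{a,s_0,t_1\}$ and $\{t_0,b,t_1\}$ contain $\{x,y\}\sd\tau$ and $\{x,z\}\sd\tau$. Hence $\tau=\{y,z\}$, and we have a prism. This contradiction proves \ref{g4}.

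\begin{sublemma}\label{g5}
$Y\cup U$ is coupled in $L$.
\end{sublemma}

For distinct $a,b\in U$, the set $Y\cup\{a,b\}$ is coupled in $L|(K\cup\{a,b\})$. This follows from \ref{g4} if $\{a,b\}$ is dependent in $L$, and from \ref{g4}, \ref{g2}, and Lemma~\ref{joint} otherwise.

Suppose a $Y$-circuit meets $U$. By Lemma~\ref{support}, some circuit $C$ of $N$ meets $U$ and has $|\sigma(C)\cap Y|=2$. Extend $C-U$ to a basis $B\subseteq K-Y$ of $N$. For $a\in U$, let $Y_a=\sigma(C(a,B))\cap Y$. By \ref{g4}, $|Y_a|\le1$. If $C(a,B)$ meets $C(b,B)$, then a third circuit in their union contains $a$ and $b$. Its support therefore avoids $Y$, so $Y_a=Y_b$. Thus $Y_a$ is constant on each component of $N|(B\cup U)$, giving $|\sigma(C)\cap Y|\le1$; a contradiction.

So $Y\cup a$ is coupled in $L$ for each $a\in U$. By \ref{g2}, Lemma~\ref{joint}, and induction on $|U'|$, the set $Y\cup U'$ is coupled whenever $U'\subseteq U$ and $L|U'$ is simple. This proves \ref{g5}.

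\smallskip
Let $D=U-\cl_M(K)$, so $D\cup x$ is a cocircuit of $M$. By orthogonality, there is an element $a$ in $C_0\cap D$. It is not a loop of $N$. Form $L'$ by adding $v$ to $L$ in parallel with $a$. Then $Y\cup U\cup v$ is coupled in $L'$. We construct $M^+$ so that $M^+\ba v=M$, that $M^+/x=L'$, and that every circuit of $L'$ avoiding $D$ is a circuit of $M^+$. If $M$ is represented, take $v$ to be the vector of the form $a-\alpha x$ in the span of $K$.

In general, let $\mathcal B$ consist of the circuits of $L'$ that are circuits of $M$ or avoid $D$. A circuit of $L$ avoiding $D$ is a circuit of $M$. So, by the dual of Crapo's description of single-element extensions \cite[Section 7.2]{oxl}, it suffices to show that if $C_1,C_2,C_3$ are distinct circuits of $L'$ in a set of nullity two and $C_1,C_2\in\mathcal B$, then $C_3\in\mathcal B$. This is clear if $C_1\cup C_2$ avoids $v$ or avoids $D$. Otherwise we may assume that $C_1$ contains $v$ and avoids $D$, while $C_2$ is a circuit of $M$ meeting $D$. Then $|C_2\cap D|\ge2$, so $C_3$ contains three members of $U\cup v$, which is impossible. Hence $M^+$ exists.

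The set $X\cup v$ is independent in $M^+$. Let $C$ be a circuit of $M^+/(X\cup v)$ with support $\tau$. Then $C\cup(\tau-x)$ is a circuit of $L'$, and it meets $D$ if $x\in\tau$. Since $Y\cup U\cup v$ is coupled in $L'$, we get $|\tau|\le2$. The result now follows from Lemma~\ref{support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Sufficiency follows from Lemma~\ref{support}. Suppose $X$ is coupled. Extend $M$, without raising its rank, by as many elements as possible so that they and $X$ form an independent coupled set $V$ in the extension $M^+$. Suppose $Z\subseteq E(M)-X$ and $\lambda_{M^+}(Z)\le3$. Then $\lambda_M(Z)\le 3<r(E(M)-Z)$, so $Z$ is not spanning. Thus $E(M)-Z$ is spanning. Hence $(M^+,V)$ is solid and, by Lemma~\ref{region}, has no seed. By Proposition~\ref{grow}, $V$ is a basis. As $V$ is coupled, it frames $M^+$.
\end{proof}

\section{Representable matroids}\label{represented}

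We now identify the elements of $M$ with vectors over a field $\mathbb F$, and write $\spn Z$ for the span of $Z$. The {\it label} of a circuit $C$ of $M/X$ is a vector spanning $\spn C\cap\spn X$. It is determined up to scaling, and its non-zero coordinates with respect to $X$ are those in $\sigma(C)$. For every set $Z$ avoiding $X$, the space $\spn Z\cap\spn X$ is spanned by the labels of the circuits in $Z$. Call $(M,X)$ {\it saturated} if no vector $v\in\spn{E(M)}-\spn X$ can be added to $M$ so that $X\cup v$ is coupled.

\begin{proposition}\label{signed}
Let $X$ be an independent coupled set in $M$ such that $(M,X)$ is solid and saturated, and $N=M/X$ is connected of positive rank. Then $\mathbb F$ does not have characteristic two, and $X$ has a triple $T=\{x_1,x_2,x_3\}$ such that, after its members are scaled, every label is a multiple of some $x_i$ or $x_i\pm x_j$.
\end{proposition}

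\begin{proof}
By Proposition~\ref{grow}, there is a seed $(S,I)$. By Lemma~\ref{region}, $T$ is not a triad of $(M/I)|(S\cup X)$. Work modulo $\spn I$. The space $\spn S\cap\spn T$ contains labels supported on each pair in $T$. If it had dimension two, then it would contain no $x_i$, and $T$ would be a triad. So it has dimension three. This excludes a prism, for there $S$ is the union of two triangles of $M/I$ and so has rank at most four, while it has rank two in $N/I$.

Thus the seeds are tetrads. Scale the $q_i$ so that each $q_i-q_4$ is in $\spn T$ modulo $\spn I$. As $\sigma(q_iq_j)=\{x_i,x_j\}$, we can scale $T$ so that $q_i-q_4=x_j+x_k$ whenever $\{i,j,k\}=\{1,2,3\}$. So the labels of the pairs in $S$ are the six vectors $x_i\pm x_j$. Since they span $\spn T$, the characteristic is not two. Moves do not change this set of labels.

Fix a tetrad $(S,I)$ whose region $W$ is as large as possible, and scale $T$ as above. Our first goal is to show that $W=E(N)$. Let $A=E(N)-W$ and $I_0=I-W$. By Lemma~\ref{region}(ii), in a linear dependency on $W\cup I_0\cup X$, the members of $X-T$ have coefficient zero, and the coefficient of each member of $I_0$ is a fixed multiple of that of some $x_i$. Hence there are vectors $u_i\in x_i+\spn{I_0}$, involving disjoint subsets of $I_0$, such that
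\[
\spn W\cap\spn{A\cup X}=\spn U,\qquad\text{where } U=\{u_1,u_2,u_3\}.
\]
Equality holds here because the tetrad provides circuits of $(N/I_0)|W$ spanning each $u_i\pm u_j$. Let $L$ be the vector matroid on $A\cup X\cup U$, with the $u_i$ as new elements.

A {\it linking} is a basis $I'$ of $N|A$ such that $U$ is independent in $L/I'$. It is {\it straight} if each $u_i$ is parallel in $L/I'$ to some $x_i'\in X$. Thus $I_0$ is a straight linking.

\begin{sublemma}\label{r1}
For a straight linking $I'$, the fundamental circuits of $u_1,u_2,u_3$ with respect to $I'\cup X$ are disjoint.
\end{sublemma}

Projection from $\spn{I'}$ is injective on $\spn W$, which contains $U$. So $(M/I')|(W\cup\{x_1',x_2',x_3'\})$ and $(M/I_0)|(W\cup T)$ are both copies of the vector matroid on $W\cup U$. Hence replacing $I_0$ by $I'$ in the tetrads reachable from $(S,I)$ gives tetrads related by the same moves. The region of the new initial tetrad contains $W$, so it equals $W$. The construction of $U$, applied to this tetrad, gives vectors in $\spn U$ that are congruent to the $x_i'$ modulo $\spn{I'}$ and involve disjoint subsets of $I'$. They are multiples of the $u_i$, so \ref{r1} holds.

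\begin{sublemma}\label{r2}
A linking $I'$ is straight if two members of $U$ are parallel in $L/I'$ to members of $X$.
\end{sublemma}

Say $u_2$ and $u_3$ are parallel to $y$ and $z$. Modulo $\spn{I'}$, the vectors $u_1\pm u_2$ and $u_1\pm u_3$ are labels in $M/I'$, so each has at most two non-zero coordinates. For one choice of sign, $u_1\pm u_2$ has non-zero $y$-coordinate. So $u_1$ has at most one non-zero coordinate in $X-y$ and, likewise, at most one in $X-z$. By independence, it has one in $X-\{y,z\}$. This proves \ref{r2}.

\begin{sublemma}\label{r3}
$X\cup U$ is coupled in $L$.
\end{sublemma}

We show, by induction on $|E(L')|$, that $X\cup U$ is coupled in every minor $L'=L/I_1\ba J_1$ such that $I_1\subseteq I'$ and $J_1\subseteq A-I'$ for some straight linking $I'$. Let $J=A-(I'\cup J_1)$. Let $C_1,C_2,C_3$ be the disjoint circuits of $L'$ that come from \ref{r1}. If $J=\emptyset$, these are the only circuits and we are done.

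For each $e\in J$, the assertion holds for $L'\ba e$. If $X$ or $U$ spans $e$ in $L'$, then two of its members do, because $X$ is coupled in $M/I_1$ and in $M/I'$. The assertion then holds for $L'$. So assume that neither $X$ nor $U$ spans a member of $J$.

Suppose $\kappa_{L'/e}(U,X)=3$ for some $e\in J$. Take the set given by the Linking Theorem, add $I_1\cup e$, and extend to a basis of $N|A$ avoiding $J_1$. This gives a linking $I''$. In $L'\ba e/(I''-I_1-e)$, the sets $X$ and $U$ are independent, while $X\cup U$ is coupled and has rank at most $|X|+1$. So two members of $U$ are parallel there to members of $X$. By \ref{r2}, $I''$ is straight. Thus the assertion holds for $L'/e$ as well as for $L'\ba e$, and so it holds for $L'$.

In the remaining case, Lemma~\ref{nested} gives $e\in J$ and a set $Z$ with $U\subseteq Z\subseteq U\cup(I'-I_1)$ such that $\lambda_{L'}(Z)=3$ and $e\in\cl_{L'}(Z)$. There is an element $f$ in $Z-U$. As $Z$ is independent and $U$ is coindependent, $r^*(Z)=3=r^*(U)$. So $f$ is in a cocircuit contained in $U\cup f$. By orthogonality with the $C_i$, either $f$ is a coloop or it is in series with some $u_i$. Hence $C-f$ is a circuit of $L'/f$ for every circuit $C$ of $L'$. Induction applied to $L'/f$ completes the proof of \ref{r3}.

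\begin{sublemma}\label{r4}
$W=E(N)$.
\end{sublemma}

Form $V$ and $M^+$ by adding to $X$ and to $M$ those $u_i$ that are not in $\spn X$. By \ref{r3}, $V$ is independent and each $u_i$ is a multiple of a member of $V$. Thus $W$ is a separator of $M^+/V$. Circuits of $M^+/V$ in $A$ have supports of size at most two by \ref{r3}. A circuit in $W$ has its label in $\spn U$, and replacing each $u_i$ by $x_i$ gives its label in $M/I_0$. So it too has support of size at most two. Hence $V$ is coupled in $M^+$. By saturation, $V=X$. Since $N$ is connected, \ref{r4} follows.

\smallskip
By Lemma~\ref{region}(ii), all supports now lie in $T$. Let $R$ be the set of members of $I$ that are not coloops of $N|(S\cup I)$. Call $I'$ {\it admissible} if $R\subseteq I'$ and $I'$ is a basis of $N/q_1$. Then $(S,I')$ is a tetrad with the same labels as $(S,I)$, and the members of $I'-R$ are coloops of $M|(S\cup I'\cup X)$.

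\begin{sublemma}\label{r5}
If $I'$ is admissible, then the label of each loop $e$ of $N/I'$ is zero or a multiple of some $x_i\pm x_j$ with $i\neq j$.
\end{sublemma}

We first show that the region $W'$ of $(S,I')$ is $E(N)$. Let $R_0=R-W'$. By Lemma~\ref{region}(ii), in $M|(W'\cup I'\cup X)$, each member of $R_0$ is in series with a member of $T$, and the other members of $I'-W'$ are coloops. By Lemma~\ref{region}(i), $W'$ is therefore a separator of $N/R_0$. It follows that $I-W'$ spans $E(N)-W'$ in $N$ and that, in $M|(W'\cup I\cup X)$, each member of $I-W'$ is a coloop or is in series with a member of $T$. None of the four elements of a tetrad is a coloop or is in series with a member of $T$. Thus no sequence of moves from $(S,I)$ involves an element outside $W'$, and $W'\supseteq W=E(N)$.

Now follow a sequence of moves from $(S,I')$ that makes $e$ one of the four elements of a tetrad. As in the proof of Lemma~\ref{region}(i), the fundamental circuit $C$ of $e$ is unchanged while the contracted set spans $e$ in $N$. Consider the first move after which this fails. It is of type (M2), and it produces a tetrad $(S'',I'')$ with $C-I''=\{e,f\}$ for some $f\in S''$. By Lemma~\ref{extension}, $e$ is parallel in $M/I''$ to a member of $S''$. So the label of $C$ is zero or is the label of a pair in $S''$. This proves \ref{r5}.

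\smallskip
Call a circuit {\it stray} if its support is a pair $\{x_i,x_j\}$ and its label is not a multiple of $x_i\pm x_j$. It remains to show that $N$ has no stray circuit. Suppose it has one. Consider the minors $M'=M/I_1\ba J_1$ such that, for some admissible $I'$, we have $I_1\subseteq I'$ and $J_1\subseteq E(N)-(S\cup I')$. Choose $M'$ minimal so that $N'=M'/X$ has a stray circuit $C$. Write $T=\{x,y,z\}$ with $\sigma(C)=\{x,y\}$.

Note that a stray circuit survives the contraction of a non-loop that is in it or is outside its closure. Let $R'=R-I_1$. If $S\cup R'$ does not span $N'$, choose $g$ outside its closure, with $g\in C$ if possible. Then $I_1\cup R\cup g$ extends to an admissible set avoiding $J_1$, and $M'/g$ contradicts minimality. So $S\cup R'$ spans $N'$, and $I'=I_1\cup R'$. Put $J=E(N')-(S\cup R')$. By minimality, every stray circuit of $N'$ contains $J$, avoids $R'$, and spans $R'$. By \ref{r5}, no loop is stray, so $N'$ has no loops. As $N'|(S\cup R')$ is connected, so is $N'$.

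\begin{sublemma}\label{r6}
Suppose $C\subseteq\Lambda$, that $N'|\Lambda$ is connected of nullity two, and that $z$ is in the support of a circuit in $\Lambda$. Then $z$ is in the support of a stray circuit in $\Lambda$.
\end{sublemma}

By the theta rule, two other circuits in $\Lambda$ have supports $\{x,z\}$ and $\{y,z\}$. The label of $C$ is a linear combination of theirs. So they cannot both fail to be stray, and \ref{r6} holds.

\smallskip
By Lemma~\ref{ear}, applied in $M'/\{x,y\}$ with $K=X-\{x,y\}$, such a set $\Lambda$ exists. So, by symmetry, there is a stray circuit $C'$ with support $\{x,z\}$. Let $H=\cl_{M'}(C\cup\{x,y\})$ and $H'=\cl_{M'}(C'\cup\{x,z\})$. Then $z\notin H$ and $y\notin H'$. For $f\in R'$, the restriction $N'|(C\cup f)$ is connected of nullity two. Its circuits other than $C$ contain $f$, so they are not stray. By \ref{r6}, their supports avoid $z$, so $f\in H$. Likewise $f\in H'$. Hence $R'\cup J\subseteq H\cap H'$.

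Now work in $M'/R'$. A member of $J$ that is spanned by $X$ lies in $\spn T\cap\spn H\cap\spn{H'}=\spn x$, so it is zero by \ref{r5}. By Lemma~\ref{extension}, the other members of $J$ are parallel to members of $S\cap H$. So $S\cap H$ spans $C$. Every three members of $S$ include a pair with $z$ in its support, so $|S\cap H|\le2$. Hence the label of $C$ is that of a pair in $S$. This contradicts the fact that $C$ is stray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M_0,\dots,M_k$ be as in the definition of a dyadic patchwork. By Lemma~\ref{support}, $X$ is coupled in $M_0$. Suppose a circuit $C$ of $M_i$ contains three members of $X$, where $i\ge 1$. Let $B$ be a basis of $C-E(M_{i-1})$ in $G_i/P_i$. Then $M_i/B$ has $M_{i-1}$ as a restriction. By modularity, each member of $C-B$ outside this restriction is parallel to a member of $P_i$. So $M_{i-1}$ has a circuit containing $C\cap X$. By induction, $X$ is coupled in $M_k$.

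For the converse, we use only that $(M,X)$ is solid, which follows from vertical $4$-connectivity and $r(X)\ge3$. Add as many vectors of $\spn{E(M)}$ as possible so that they and $X$ form an independent coupled set $V$ in the extension $M^+$. Then $(M^+,V)$ is solid and saturated.

Let $W$ be a component of $M^+/V$ of positive rank. For $Z\subseteq W$, the value of $\lambda(Z)$, and whether $Z$ is spanned by its complement, are the same in $M^+|(W\cup V)$ as in $M^+$. Adding a vector of $\spn{W\cup V}$ to $V$ does not affect the circuits in the other components, or their supports. So $(M^+|(W\cup V),V)$ is solid and saturated, and Proposition~\ref{signed} applies to it. Let $P_W$ consist of nine new elements represented by the resulting vectors $x_i$ and $x_i\pm x_j$, and let $G_W$ be the vector matroid on $W\cup P_W$.

The set $P_W$ is a $Q_3$-flat of $G_W$. All labels of circuits in $W$ are multiples of its members, so $\spn F\cap\spn{P_W}=\spn{F\cap P_W}$ for every flat $F$. Thus $P_W$ is modular. Suppose $E(G_W)$ has a partition into non-spanning sets $Z$ and $Z'$ with $\lambda(Z)\le2$. One of them, say $Z'$, has at least five members of $P_W$ and so spans $P_W$. Then $Z-P_W$ shows that $(M^+|(W\cup V),V)$ is not solid. Hence $G_W$ is vertically $4$-connected. By Theorem~\ref{modular}, $G_W$ is representable over both $GF(3)$ and $GF(5)$, so it is dyadic.

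Let $M_0$ be the vector matroid on $V$, the loops of $M^+/V$, and all the sets $P_W$. It is framed by $V$. Add the sets $W$ one at a time. We check that each step is a generalized parallel connection. Let $E_0$ be the ground set before $W$ is added, so $\spn{E(G_W)}\cap\spn{E_0}=\spn{P_W}$. We must show that a set $F$ that meets both $E(G_W)$ and $E_0$ in flats is a flat. By modularity, $\spn F\cap\spn{E_0}=\spn{F\cap E_0}$, so $F$ spans no member of $E_0-F$. If $F$ spans some $e\in W-F$, then adding $e$ to $F\cap E(G_W)$ enlarges the intersection of its span with $\spn{P_W}$. By modularity again, $F$ spans a member of $P_W-F$; a contradiction. Thus $M$ is a dyadic patchwork on $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{i4c}]
In case (i), every circuit meets $T$ in an even number of elements. A $\Delta$-$Y$ exchange is a generalized parallel connection with $M(K_4)$ followed by a deletion, so the first paragraph of the last proof deals with (ii).

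Conversely, let $T$ be coupled. As $M$ is simple, $T$ is independent. If $T$ is a triad, then $M$ is binary; this is a known consequence of Seymour's theorem \cite{sey81} that $U_{2,4}$ is $2$-rounded (see \cite[Section 2]{ggw}). So assume $\lambda(T)=3$. By internal $4$-connectivity, $M$ has the following property.
\begin{enumerate}
\item[$(*)$] If $Z$ avoids $T$ and $\lambda(Z)\le2$, then $Z-\cl(E(M)-Z)$ is empty or is an independent triad.
\end{enumerate}
Suppose such a triad $S$ occurs. Scale its members so that their differences lie in $\spn{E(M)-S}$, and form $M'$ by replacing them by these three differences, keeping their names. Then $M$ is obtained from $M'$ by a $\Delta$-$Y$ exchange. For each circuit of $M'$ other than $S$, there is a circuit of $M$ that agrees with it outside $S$. So $T$ is coupled in $M'$.

Let $Z$ avoid $T$ and have $\lambda_{M'}(Z)\le2$. If $|Z\cap S|\le1$, then $\lambda_M(Z-S)\le2$, and $(*)$ for $Z-S$ in $M$ gives $(*)$ for $Z$ in $M'$. If $|Z\cap S|\ge2$, then $\lambda_M(Z\cup S)\le2$. By $(*)$, the complement of $Z\cup S$ spans $E(M)-S$, and so spans $M'$. Thus $M'$ satisfies $(*)$ and has smaller rank. Repeating this, we reach a solid pair, to which the proof of Theorem~\ref{main} applies.
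\end{proof}

\begin{proof}[Proof of Corollary~\ref{v5c}]
Sufficiency follows from Lemma~\ref{support} and the bound of nine points on a dyadic plane. Now let $T$ be coupled, and use the proof of Theorem~\ref{main} with $X=T$. If $V$ is spanning, then it frames $M^+$. Otherwise $M^+/V$ has a component $W$ of positive rank. Then $\lambda_M(W)\le3$ and $E(M)-W$ is not spanning, so $W$ is spanning. Hence $V\subseteq\spn{P_W}$, which gives $V=T$, and $T$ spans $E(M)-W$. Thus $M'=M|(W\cup T)$, which is a restriction of $G_W$ once $T$ is identified with the joints of $P_W$.
\end{proof}

\section{Dyadic patches}\label{examples}

Geelen, Gerards, and Whittle \cite{ggw} observed that attaching $M(K_n)$ to $Q_3$ across $M(K_4)$ gives coupled triples that do not come from frames. So the dyadic outcome in Corollary~\ref{v5c} is needed, and Theorem~\ref{four} fails for $|X|=3$ however high the vertical connectivity.

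Here is a wider family. Take a totally unimodular real matrix in which four rows sum to zero. Adjoin a set $T$ of three columns that are $(1,1,-1,-1)$, $(1,-1,1,-1)$, and $(1,-1,-1,1)$ in those rows and are zero elsewhere. By total unimodularity, each label can be scaled so that its entries are in $\{0,1,-1\}$, and these entries sum to zero. Every such vector is spanned by two members of $T$, so $T$ is coupled. Every regular matroid with an independent $4$-element cocircuit provides such a matrix. In particular, the construction applies to the cycle matroid of a simple $2$-connected graph with a vertex of degree four, and to the bond matroid of a $4$-edge-connected graph with a $4$-cycle that is not an edge cut.

Theorem~\ref{main} shows that, over any field, the patches that are needed are dyadic, and that every dyadic matroid with a $Q_3$-flat may be used. It does not decompose these dyadic matroids further, and it does not provide the polynomial-time algorithm for represented matroids that is anticipated in \cite{ggw}. For non-representable matroids, Theorem~\ref{four} deals with independent sets of at least four elements in the vertically $5$-connected case, while the case of three elements is not settled here.

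\end{document}
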